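# The Storage-Retrieval Tradeoff in Private Information Retrieval Systems up to a Vanishing Additive Gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study private information retrieval (PIR) of one of $K$ messages from $N$ servers, with no restriction on the storage code. Guo, Zhou and Tian determined the optimal storage-retrieval tradeoff within a regime-wise factor of 2. We replace this factor by an additive gap that vanishes as $K$ grows. Measure the total download $d$ and the total storage in messages. Whenever $N\ge d^2/(d-1)$, and at certain further isolated values of $d$, the minimum total storage is
$$\frac{(K-1)d}{d-1}-O(K^{-1/9}).$$
Linear codes achieve the first term, so non-linear codes can save only a vanishing fraction of one message over the whole system. The main tool is an information inequality stating that conditioning on a random one of many independent messages barely reduces the mutual information between two other variables. We also determine the tradeoff exactly for $N\le d\le K$, and the minimum download within a factor of $1.78$ for all $N$, $K$ and storage costs.

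## I. Introduction

A PIR system [2] lets a user fetch a message from $N$ servers while hiding its index from each of them. Sun and Jafar [3] found the minimum download when every server holds all $K$ messages. With less storage the download increases, and the question is by how much.

Let $s$ and $d$ be the total storage and total download, in messages. The MDS-coded scheme [4], the uncoded scheme [5] and their common generalization [6] achieve
$$(s,d)=\Big(\frac{KT_2}{T_1},\ \sum_{j=0}^{K-1}\Big(\frac{T_1}{T_2}\Big)^j\Big),\qquad 1\le T_1\le T_2\le N .$$
Coding the messages jointly does better. Sun and Tian [7] gave joint codes for $K=2$ and for $s=K+1$ that lie on the curve
$$s=s^*(d)\triangleq\frac{(K-1)d}{d-1}. \tag{1}$$
Xu, Shi, Lan and Fang [8] recently gave codes on this curve with $s\le K+1$. They also proved (1) optimal among systematic MDS array codes with a prescribed storage pattern.

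Much less is known for unrestricted codes. Tian [9] proved two lower bounds aimed at the extreme points. Tian, Sun and Chen [10] showed that non-linear codes beat all linear codes, and fall below (1), when $N=K=2$. Guo, Zhou and Tian [1] gave a linear programming bound, explicit relaxations of it, and a regime-wise 2-approximation. They left open the approximation of the download when storage is scarce, and of the storage when the download is small.

We give three characterizations, all valid for arbitrary codes.

1. *A vanishing additive gap.* For fixed $d$ and $N\ge d^2/(d-1)$, the minimum storage is $s^*(d)-O(K^{-1/9})$. This identifies both the term linear in $K$ and the constant term.
2. *An exact characterization* for $N\le d\le K$.
3. *A $1.78$-approximation* that covers the regimes left open in [1].

The upper bounds come from one construction. The lower bounds, which are the main contribution, optimize over auxiliary random variables, as in the theory of strong data processing inequalities [12]. The resulting layers imitate the Harder–Narasimhan filtration of a linear code. We also use the copy technique of Zhang and Yeung [13], which Tian [9] applied to PIR with $N=K=2$.

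The characterization is not complete. For each $N\geq 3$, there remain intervals of $d$ near $1$ and near $N$ on which our bounds differ by a multiple of $K$; see Remark 2.

Section II defines the problem and Section III states the three characterizations. Section IV contains the code and Section V the lower bounds. Section VI concludes, and three technical proofs are deferred to the appendices.

## II. Problem Formulation

We use the model of [1], [9], with $N,K\ge2$. The messages $W=(W_1,\dots,W_K)$ are independent and uniform on $\mathcal X^L$. Server $n$ stores a function $S_n\in\mathcal S_n$ of $W$.

To retrieve $W_k$, the user draws queries $Q^{[k]}=(Q_1^{[k]},\dots,Q_N^{[k]})$ from finite sets, independently of $W$. The answer $A_n^{[k]}\in\mathcal Y^{\ell_n}$ is a function of $(Q_n^{[k]},S_n)$, and its length $\ell_n$ is a function of the query. There are two requirements.

- *Correctness:* $W_k$ is a function of $(A^{[k]},Q^{[k]})$, where $A^{[k]}=(A_1^{[k]},\dots,A_N^{[k]})$.
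- *Privacy:* the law $p_n$ of $Q_n^{[k]}$ does not depend on $k$.

A pair $(s,d)$ is achievable if some code satisfies
$$s\ge\frac1L\sum_n\log_{|\mathcal X|}|\mathcal S_n|,\qquad d\ge\frac{\log_{|\mathcal X|}|\mathcal Y|}{L}\sum_n\mathbb E(\ell_n).$$
The per-server costs of [1] are $\alpha=s/N$ and $\beta=d/N$. Let $s_{\min}(d)$ be the infimum of the achievable $s$. It is convex by space-sharing.

Downloading everything achieves $(K,K)$, and $s\geq K$ always holds. Every achievable pair also satisfies
$$d\ge d_0\triangleq 1+\frac1N+\dots+\frac1{N^{K-1}},\qquad (N-1)s+d\ge NK. \tag{2}$$
The first bound is from [3], and the second is [9, Theorem 1].

Let $\Sigma_N$ be the set of numbers $d$ such that, in some finite dimension, $dI$ is a sum of $N$ complex orthogonal projection matrices. Zero matrices are allowed. For $2\le t\le N$, the set contains $t$ (use $t$ identity matrices) and $t/(t-1)$ (project onto the vertex directions of a regular simplex in $\mathbb R^{t-1}$).

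Kruglyak, Rabanovich and Samoilenko [11] determined this set. For $N\ge4$, it contains every rational number in the interval $\{d: d^2\le N(d-1)\}$. Its other elements are isolated and accumulate only at the ends of that interval.

## III. Three Characterizations of the Tradeoff

The proofs in this section rely on the code of Theorem 2 and the lower bounds of Theorems 3 and 4.

### A. A Characterization with a Vanishing Gap

**Theorem 1.** *Let $d>1$, and suppose that $N\ge d^2/(d-1)$ or $d\in\Sigma_N$. For $K\ge d$,*
$$\frac{(K-1)d}{d-1}-O(K^{-1/9})\ \le\ s_{\min}(d)\ \le\ \frac{(K-1)d}{d-1},$$
*where the implied constant depends only on $d$. The lower bound holds for every $N$.*

*Proof.* For $d\in\Sigma_N$, the upper bound is Theorem 2. It extends to irrational $d$ with $d^2\le N(d-1)$, because $s_{\min}$ is convex and hence continuous on $(d_0,\infty)$. For the lower bound and large $K$, take $m=\lfloor K^{2/9}\rfloor$ in Theorem 4. The finitely many remaining $K$ are absorbed in the constant. ∎

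In terms of the retrieval rate $1/d$, the lower bound says that no code exceeds the rate $1-(K-1-o(1))/s$.

**Remark 1.** The error term cannot be dropped for every $K$. For $K=2$, place the non-linear code of [10] on two of three servers. It has $d=3/2\in\Sigma_3$ and $s\approx2.877$, whereas $s^*(3/2)=3$.

**Remark 2.** For $N\ge4$, Theorem 1 covers all $d$ between $1+\frac1{N-3}$ and $N-1-\frac1{N-3}$, and Proposition 1 below covers $d\ge N$. Between consecutive isolated points of $\Sigma_N$, our upper bound is a chord of the curve (1), while our lower bound follows the curve. We expect the chord to be optimal up to $o(K)$, but we have not proved this.

### B. An Exact Characterization at Low Storage

**Proposition 1.** *If $N\le d\le K$, then $s_{\min}(d)=K+\frac{K-d}{N-1}$.*

*Proof.* Theorem 2 with $d=N$ achieves $\big(\frac{N(K-1)}{N-1},N\big)$. Both this point and $(K,K)$ meet the second bound in (2) with equality. Space-sharing gives the segment between them. ∎

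### C. An Approximate Characterization in All Regimes

**Proposition 2.** *For all $N,K\ge2$, space-sharing among the codes of Theorem 2 and the point $(K,K)$ achieves*

*(i) at most $1.78$ times the minimum download, for every $s\ge K$;*

*(ii) at most $1.78$ times the minimum storage, for every $d\ge N/(N-1)$.*

*Proof.* Put $y=d-1$ and $z=s-K+1$. Theorem 2 gives points of the hyperbola $yz=K-1$ at
$$y=\tfrac1{N-1},\ \dots,\ \tfrac12,\ 1,\ 2,\ \dots,\ \min(N,K)-1 .$$
Consecutive values differ by a factor of at most 2, so $yz\le\frac98(K-1)$ on the chords between them.

Since $\ln u\le u/\mathrm e$, Theorem 3 gives $yz\ge(1-1/\mathrm e)(K-1)$ for every achievable pair with $d\le K$. The ratio of the two constants is below $1.78$, which proves both claims along the chords.

For $d\ge\min(N,K)$, the tradeoff is exact by Proposition 1 and (2). For $s\ge N(K-1)$, the download $N/(N-1)$ is achievable, and it is at most $\frac43d_0$. ∎

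Part (ii) omits only an interval of length $N^{1-K}/(N-1)$ next to $d_0$.

## IV. Codes to Improve Known Upper Bounds

The code is built from the following matrices.

**Lemma 1.** *Let $d\in\Sigma_N$ with $1<d\le K$. There are integers $\rho,f_1\ge1$ and $f_0,r_1,\dots,r_N\ge0$ satisfying, with $\mu=f_1+f_0$,*
$$\sum_nr_n=d\rho,\qquad Kf_1+f_0=d\mu,$$
*for which the following holds. Over every sufficiently large prime field $\mathbb F$, there are matrices*
$$H_n\in\mathbb F^{\rho\times r_n},\qquad M_n=[M_{n,1}\ \cdots\ M_{n,K}\ M_{n,0}]\in\mathbb F^{\mu\times d\mu},$$
*where $M_{n,0}$ has $f_0$ columns and the other blocks have $f_1$ columns, such that*

*(a) the map $(X_1,\dots,X_N)\mapsto\sum_nH_nX_nM_n$ is a bijection from $\prod_n\mathbb F^{r_n\times\mu}$ to $\mathbb F^{\rho\times d\mu}$;*

*(b) $[M_{n,k}\ M_{n,0}]$ is invertible for all $n$ and all $k\geq 1$.*

Part (a) is an instance of the link between stability and non-vanishing determinants for quiver representations [14]. Appendix A gives a direct proof.

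**Theorem 2.** *If $d\in\Sigma_N$ and $1<d\le K$, then a linear code achieves $(s^*(d),d)$.*

*Proof.* View each message as a $\rho\times f_1$ matrix over $\mathbb F$, so that $L=\rho f_1$.

- **Storage.** By (a), there is a unique solution of
$$\sum_nH_nX_nM_n=[W_1\ \cdots\ W_K\ 0].$$
Server $n$ stores $X_n$. The total storage is $d\rho\mu/L=d\mu/f_1$. This equals $s^*(d)$, because $(K-1)f_1=(d-1)\mu$.

- **Retrieval.** To retrieve $W_k$, the user draws $R$ uniformly from $\mathbb F^{f_0\times f_1}$. It sends server $n$ the column space $E_n$ of $M_{n,k}+M_{n,0}R$. The server returns $X_nB$, where $B$ is a fixed basis matrix of $E_n$. The total download is $d\rho f_1/L=d$. After changing basis, the user computes
$$\sum_nH_nX_n(M_{n,k}+M_{n,0}R)=W_k .$$

By (b), as $R$ varies, $E_n$ runs exactly once through the complements in $\mathbb F^\mu$ of the column space of $M_{n,0}$. Thus $E_n$ is uniform on a set that does not depend on $k$, and the code is private. ∎

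## V. Lower Bounds for Arbitrary Codes

Fix a code achieving $(s,d)$ with $1<d\le K$. Throughout this section, entropies are in $\log_{|\mathcal X|}$ units and are divided by $L$.

### A. Side Information

A *side information* $Z$ is any finite-valued random variable jointly distributed with $W$. Queries are always drawn independently of $(W,Z)$. A *refinement* of $Z$ is a side information of the form $(Z,U)$.

Let $A_n$ be the answer to a query $Q_n\sim p_n$. A *coupling* is a joint law of $Q=(Q_1,\dots,Q_N)$ with these marginals, and $A$ denotes the resulting tuple of answers. By privacy, the law of each $Q^{[k]}$ is a coupling. Define
$$\sigma(Z)=\sum_nH(S_n|Z),\qquad a(Z)=\sum_nH(A_n|Q_n,Z),\qquad h(Z)=\min_{\text{couplings}}H(A|Q,Z),$$
$$v(Z)=H(W|Z),\qquad w(Z)=\frac1K\sum_kH(W_k|Z),\qquad i(Z)=\frac1K\sum_kH(A^{[k]}|Q^{[k]},W_k,Z).$$
Also put
$$\bar v=v-w=\frac1K\sum_kH(W|W_k,Z),\qquad g=a-i-\frac{\bar v}{K-1}.$$

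Privacy and correctness give, for every $k$,
$$a(Z)\ge H(A^{[k]}|Q^{[k]},Z)=H(W_k|Z)+H(A^{[k]}|Q^{[k]},W_k,Z). \tag{3}$$
Hence $a\ge w+i$. Since $Kw\ge v$, it follows that $g\ge0$. Without side information,
$$\sigma(\emptyset)\le s,\qquad a(\emptyset)\le d,\qquad i(\emptyset)\le d-1,\qquad\bar v(\emptyset)=K-1. \tag{4}$$

We use two standard devices.

*Minimizing refinements.* We will minimize $h-tv$, or a linear combination of $i$, $v$ and $w$, over the refinements of a given $Z$. For each fixed coupling, such a functional is an average of a continuous function of the conditional law of $W$. By Carathéodory's theorem and compactness, the minimum is attained. No further refinement of a minimizer lowers the functional.

*Copies.* Given $U$, let $U_n$ satisfy $(U_n,S_n,Z)\sim(U,S_n,Z)$ and $U_n\leftrightarrow(S_n,Z)\leftrightarrow W$. Then
$$I(U_n;A_n|Q_n,Z)=I(U;A_n|Q_n,Z),\qquad I(U_n;W|Z)=I(U;S_n|Z). \tag{5}$$

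The next definition limits how much one can learn about the answers per unit learned about the stored contents.

**Definition 1.** $Z$ is *$(t,\xi)$-capped* if every refinement satisfies
$$a(Z)-a(Z,U)\le t\,[\sigma(Z)-\sigma(Z,U)]+\xi .$$

### B. A Lower Bound for All $(N,K)$

Set
$$\theta=\frac{d-1}{K-1}\in(0,1],\qquad c=\frac{1-\theta}{(K-1)\theta^2},\qquad b=\frac2\theta-1+\ln\theta .$$
Note that $s^*(d)=K-1+1/\theta$. For $T\in(0,1]$, define
$$\gamma_T=1+\frac{b-\ln T}{K-1},\qquad \Lambda_T(Z)=\sigma(Z)+c\,i(Z)-\gamma_T\,\bar v(Z).$$
Substituting (4) gives
$$s-s^*(d)\ \ge\ \Lambda_T(\emptyset)-\ln(T/\theta). \tag{6}$$

**Lemma 2 (Layering lemma).** *If $Z$ is $(T,\xi)$-capped and $0<T\le1$, then*
$$\Lambda_T(Z)\ge\frac{g(Z)-\xi}{T}.$$

The proof is in Appendix B.

**Theorem 3.** *For all $N,K\ge2$, every achievable pair with $1<d\le K$ satisfies*
$$s\ge\frac{(K-1)d}{d-1}-\ln\frac{K-1}{d-1}.$$
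*Equivalently, $s-K+1\ge u-\ln u$, where $u=(K-1)/(d-1)$.*

*Proof.* By data processing, $I(U;A_n|Q_n)\le I(U;S_n)$, so $\emptyset$ is $(1,0)$-capped. Apply Lemma 2 and (6) with $T=1$. ∎

### C. Removing the Logarithmic Term

The loss in (6) is $\ln(T/\theta)$, so we need a side information that is capped at some $T$ close to $\theta$.

Minimizing a functional that contains $i$ controls the answers *conditioned on a message*. Definition 1, however, concerns the unconditioned answers. The direct estimate of the difference is of order $1/K$, which is the order of $\theta$ itself, and so it is too weak. The next lemma gives a smaller estimate.

**Lemma 3 (Interaction lemma).** *Suppose that every $U$ satisfies*
$$\frac1K\sum_kI(U;W_k|Z)\le\varphi\,I(U;W|Z).$$
*Then for all finite-valued $X,Y$ and every integer $m\ge1$,*
$$I(X;Y|Z)-\frac1K\sum_kI(X;Y|W_k,Z)\ \le\ \frac{I(X;Y|Z)}m+\frac{m-1}2\,\varphi^2\,I(X,Y;W|Z).$$

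For trivial $Z$, the hypothesis holds with $\varphi=1/K$, because the messages are independent.

*Proof.* Everything below is conditioned on $Z$. Let $\mathsf k$ be a uniform index independent of all other variables, and put $V=(\mathsf k,W_{\mathsf k})$. The hypothesis reads $I(U;V)\le\varphi I(U;W)$. The left side of the claim is
$$\iota=I(X;Y)-I(X;Y|V)=I(X;V)-I(X;V|Y).$$

Given $(X,Y)$, draw $V_1,\dots,V_m$ from the conditional law of $V$, independently of each other and of $(W,\mathsf k)$. Write $V^j=(V_1,\dots,V_j)$. Then
$$I(X;V_j|V^{j-1})\ge I(X;V)-I(V^{j-1};V_j),\qquad I(X;V_j|Y,V^{j-1})\le I(X;V|Y).$$
The second inequality uses the conditional independence. By the chain rule,
$$I(X;Y)\ \ge\ I(X;V^m)-I(X;V^m|Y)\ \ge\ m\iota-\sum_{j=1}^mI(V^{j-1};V_j).$$

The pairs $(V^{j-1},V_j)$ and $(V^{j-1},V)$ have the same law. Using the hypothesis twice,
$$
\begin{aligned}
I(V^{j-1};V_j)&\le\varphi I(V^{j-1};W)\le\varphi I(V^{j-1};X,Y)\\
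&\le\varphi(j-1)I(V;X,Y)\le\varphi^2(j-1)I(X,Y;W).
\end{aligned}
$$
Summing over $j$ and dividing by $m$ proves the lemma. ∎

For an integer $m\ge2$ and $t>0$, define
$$F_t=i-t\Big(v-\frac Kmw\Big),\qquad\zeta=\frac{m^3}{2K^2}.$$
The term in $w$ is included to enforce the hypothesis of Lemma 3.

**Lemma 4.** *Suppose that no refinement of $Z$ lowers $F_t$. Then $Z$ satisfies the hypothesis of Lemma 3 with $\varphi=m/K$, and $Z$ is $\big(\frac{mt}{m-1}+\zeta,\ \zeta d\big)$-capped.*

*Proof.* The inequality $F_t(Z)\le F_t(Z,U)$ reads
$$\frac1K\sum_kI(U;A^{[k]}|Q^{[k]},W_k,Z)+\frac tm\sum_kI(U;W_k|Z)\le t\,I(U;W|Z). \tag{7}$$
Dropping the first term gives the first claim.

Now fix $U$ and $n$, and put
$$a_n=I(U;A_n|Q_n,Z),\qquad\sigma_n=I(U;S_n|Z).$$
We apply Lemma 3 with $X=U_n$ and $Y=(Q_n,A_n)$. By (5),
$$I(X;Y|Z)=a_n,\qquad I(X,Y;W|Z)\le\sigma_n+H(A_n|Q_n).$$
By privacy, and by (7) applied to $U_n$,
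$$\frac1K\sum_kI(X;Y|W_k,Z)\le\frac1K\sum_kI(U_n;A^{[k]}|Q^{[k]},W_k,Z)\le t\sigma_n .$$
Lemma 3 therefore gives
$$a_n\le\frac{mt}{m-1}\,\sigma_n+\zeta\,\big(\sigma_n+H(A_n|Q_n)\big).$$
Sum over $n$ and use $a(\emptyset)\le d$. ∎

We can now state the main lower bound.

**Theorem 4.** *Let $(s,d)$ be achievable, with $1<d\le K$ and any $N$. Let $m$ be an integer such that*
$$m\ge28(d+1),\qquad m(d-1)\le K-1,\qquad m^4\le2K(d-1).$$
*Then*
$$s\ \ge\ \frac{(K-1)d}{d-1}-4\sqrt{\frac{d+1}m}-\frac{m^4}{K}\cdot\frac{d\ln(2d+2)}{d-1}.$$

*Proof overview.* We minimize $F_t$ repeatedly while $t$ decreases to a value slightly above $\theta$. The last side information is capped near $\theta$ by Lemma 4, so Lemma 2 applies to it with a small loss. Each earlier step contributes a surplus proportional to $r+1/r-2$, where $r=t/\theta$. This surplus pays for the multiplicative errors in Lemma 4. The details are in Appendix C.

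**Remark 3.** The constants are not optimized, and Theorem 4 improves on Theorem 3 only for very large $K$. The download need not be fixed. With a suitable $m$, both error terms vanish whenever $K(d-1)\to\infty$ and $d\le K^{1/5}$.

## VI. Conclusion

For $N\ge d^2/(d-1)$, and more generally for $d\in\Sigma_N$, the minimum total storage of an arbitrary PIR code is $(K-1)d/(d-1)$ up to a term that vanishes with $K$. The tradeoff is exact for $N\le d\le K$, and the minimum download is known within a factor of $1.78$ in every case. The main open problem is the tradeoff between the isolated points of $\Sigma_N$. The true order of the non-linear gain in Theorem 1 is also unknown.

## Appendix A: Proof of Lemma 1

Choose projections $P_n$ on $\mathbb C^\rho$ with $\sum_nP_n=dI$ and with $\rho$ minimal. Put $r_n=\operatorname{rank}P_n$. Taking traces gives $\sum_nr_n=d\rho$.

Let $E$ be a subspace of dimension $r$ with $0<r<\rho$, and let $P_E$ be the orthogonal projection onto it. The matrix $P_EP_nP_E$ has eigenvalues in $[0,1]$ and the same rank as $P_EP_n$. Hence
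$$\operatorname{rank}(P_EP_n)\ge\operatorname{tr}(P_EP_nP_E),$$
with equality only if $E$ is invariant under $P_n$. By the minimality of $\rho$, the subspace $E$ is not invariant under every $P_n$. The traces sum to $dr$, and $d\rho$ is an integer, so
$$\sum_n\operatorname{rank}(P_EP_n)\ge dr+1/\rho. \tag{8}$$

Let the columns of $H_n$ be a basis of the range of $P_n$. Choose $\mu\ge\rho^3$ divisible by $\rho(K-1)$, and put
$$f_1=\frac{(d-1)\mu}{K-1},\qquad f_0=\frac{(K-d)\mu}{K-1}.$$

Work first over $\mathbb C$. The two spaces in (a) have the same dimension. The map fails to be onto exactly when some nonzero $\Psi\in\mathbb C^{d\mu\times\rho}$ satisfies $M_n\Psi H_n=0$ for all $n$.

Fix $\Psi$ of rank $r$, and let $E=(\ker\Psi)^\perp$. The tuples $(M_n)$ satisfying these equations form a linear space of codimension $\mu\sum_n\operatorname{rank}(P_EP_n)$. This codimension equals $d\rho\mu$ if $r=\rho$. By (8), it is at least $dr\mu+\rho^2$ if $r<\rho$.

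Up to scaling, the matrices $\Psi$ of rank $r$ form a variety of dimension $dr\mu+r(\rho-r)-1$, which is smaller than the codimension in both cases. Hence (a) holds for generic $(M_n)$.

The determinant of the map in (a) is therefore a nonzero integer polynomial in the entries of the $H_n$ and $M_n$. The same is true of the determinants in (b). Their product takes a nonzero value over every sufficiently large prime field. ∎

## Appendix B: Proof of Lemma 2

The function $\chi(t)=1/t+\ln t$ is convex on $(0,1]$. Its tangent at $\theta$ gives
$$\chi(t)\ge b-(K-1)ct,\qquad 0<t\le1. \tag{9}$$

Fix $k$. Call $Y$ *$t$-stable* if no refinement of $Y$ lowers $h-tv$.

**Step 1: stable side informations.** Let $Y$ be $t$-stable with $t\le1$, and suppose that $Y$ determines $W_k$.

Take a coupling that attains $h(Y)$. Given $U$, let $U_n$ be its copy over $(S_n,Y)$. By (5) and stability,
$$I(U;A_n|Q_n,Y)\le I(U_n;A|Q,Y)\le h(Y)-h(Y,U_n)\le t\,I(U;S_n|Y).$$
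Summing over $n$ shows that $Y$ is $(t,0)$-capped.

For $l\ne k$, inequality (3) and stability give
$$a(Y)\ge H(W_l|Y)+h(Y,W_l)\ge h(Y)+(1-t)H(W_l|Y).$$
Since $\sum_{l\ne k}H(W_l|Y)\ge v(Y)$, averaging over $l$ yields
$$a(Y)\ge h(Y)+\frac{1-t}{K-1}\,v(Y). \tag{10}$$

**Step 2: a chain of refinements.** Let $Y_0$ minimize $h-Tv$ among the refinements of $(Z,W_k)$. Fix $\lambda\in(0,1)$ and put $t_j=T\lambda^j$. For $j\ge1$, let $Y_j$ minimize $h-t_jv$ among the refinements of $Y_{j-1}$. Write $\sigma_j,a_j,h_j,v_j$ for the values at $Y_j$, and put $x_j=v_j-v_{j+1}\ge0$.

Each $Y_j$ is $(t_j,0)$-capped. Taking $U=W$ gives $a_j\le t_j\sigma_j$. Thus $a_j\to0$, and then $v_j\to0$ by (10). The choice of $Y_{j+1}$ gives $h_j-h_{j+1}\ge t_{j+1}x_j$. Consequently,
$$v_j=\sum_{l\ge j}x_l,\qquad h_j\ge\sum_{l\ge j}t_{l+1}x_l. \tag{11}$$

The cap at $Y_j$ also gives $\sigma_j-a_j/t_j\ge\sigma_{j+1}-a_{j+1}/t_j$. Iterating this, and using $\sigma_j-a_j/t_j\ge0$, we obtain
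$$\sigma_0-\frac{a_0}T\ge\sum_{j\ge1}a_j\Big(\frac1{t_j}-\frac1{t_{j-1}}\Big).$$

Insert (10) and (11), and exchange the two sums. Because
$$\sum_{j=1}^lt_j\Big(\frac1{t_j}-\frac1{t_{j-1}}\Big)=l(1-\lambda)\le\ln\frac T{t_l},$$
the result is
$$
\begin{aligned}
\sigma_0-\frac{a_0}T&\ge\sum_{l\ge0}x_l\Big[\lambda-\frac{t_{l+1}}T+\frac{\chi(t_l)-\chi(T)}{K-1}\Big]\\
&\ge\Big[\lambda+\frac{b-\chi(T)}{K-1}\Big]v_0-\Big(\frac1T+\frac c\lambda\Big)h_0 .
\end{aligned}
$$
The last step uses (9) and (11). Since $Y_0$ does not depend on $\lambda$, we may let $\lambda\to1$:
$$\sigma_0-\frac{a_0}T+\Big(c+\frac1T\Big)h_0\ge\eta\,v_0,\qquad \eta\triangleq1+\frac{b-\chi(T)}{K-1}=\gamma_T-\frac1{(K-1)T}. \tag{12}$$

**Step 3: returning to $Z$.** The choice of $Y_0$ gives
$$h(Z,W_k)-h_0\ge T\,[v(Z,W_k)-v_0]\ge0 .$$
Also, (9) at $t=T$ gives $1+cT\ge\eta$. Since $Z$ is $(T,\xi)$-capped,
$$\sigma(Z)-\frac{a(Z)}T\ge\sigma_0-\frac{a_0}T-\frac\xi T.$$
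Combining these three facts with (12),
$$\sigma(Z)-\frac{a(Z)}T+\Big(c+\frac1T\Big)h(Z,W_k)\ge\eta\,v(Z,W_k)-\frac\xi T .$$
Finally, $h(Z,W_k)\le H(A^{[k]}|Q^{[k]},W_k,Z)$. Averaging over $k$ and rearranging proves the lemma. ∎

## Appendix C: Proof of Theorem 4

**Step 1: thresholds.** Put $\delta=\sqrt{7(d+1)/m}$. The hypotheses give
$$\delta\le\tfrac12,\qquad m\ge56,\qquad\theta\le1/m,\qquad\zeta\le\theta/m .$$
Define $t_1>\dots>t_J$ by
$$t_J=\frac\theta{1-\delta},\qquad t_j=\Big(1+\frac1m\Big)t_{j+1},$$
where $J$ is the least integer for which $t_1\ge2(d+1)\theta$. Then
$$J\le2+(m+1)\ln(2d+2)\le2m\ln(2d+2).$$

Let $\tau_j=(1+3/m)t_j$ and $T=\tau_J$, so that $\theta\le T\le1$. Write $\gamma=\gamma_T$ and $\Lambda=\Lambda_T$. Since $0\le\ln(T/\theta)\le1/\theta-1$, we have
$$1+\frac1{d-1}\le\gamma\le\frac{d+1}{d-1}. \tag{13}$$

Let $Z_0=\emptyset$, and let $Z_j$ minimize $F_{t_j}$ among the refinements of $Z_{j-1}$. By Lemma 4 and $\zeta\le t_j/m$, each $Z_j$ with $j\ge1$ is $(\tau_j,\zeta d)$-capped.

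With the convention $1/\tau_0=0$, put
$$\Pi_j=\Lambda(Z_j)-\frac{g(Z_j)}{\tau_j}.$$
Lemma 2 gives $\Pi_J\ge-\zeta d/\theta$.

**Step 2: one refinement.** Fix $0\le j<J$, and write $\Delta f=f(Z_j)-f(Z_{j+1})$ for any functional $f$. Since $g\ge0$ and $1/\tau_{j+1}\ge1/\tau_j$,
$$\Pi_j-\Pi_{j+1}\ge\Big(\Delta\sigma-\frac{\Delta a}{\tau_j}\Big)+\Big(c+\frac1{\tau_j}\Big)\Delta i-\Big(\gamma-\frac1{(K-1)\tau_j}\Big)\Delta\bar v .$$
The first bracket is nonnegative for $j=0$. For $j\ge1$, the cap shows that it is at least $-\zeta d/\theta$. The last bracket lies in $[0,\gamma]$ by (13).

Put $D_j=\Delta v-\frac Km\Delta w$. Then $D_j\ge0$. For $j\ge1$ this follows from Lemma 4, and for $j=0$ from the independence of the messages. The choice of $Z_{j+1}$ gives $\Delta i\ge t_{j+1}D_j$. Moreover, $\Delta\bar v\le\Delta v=D_j+\frac Km\Delta w$. Therefore
$$\Pi_j-\Pi_{j+1}\ge\kappa_jD_j-\gamma\frac Km\Delta w-\mathbb 1[j\ge1]\,\frac{\zeta d}\theta, \tag{14}$$
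where
$$\kappa_j=\Big(c+\frac1{\tau_j}\Big)t_{j+1}+\frac1{(K-1)\tau_j}-\gamma .$$

**Step 3: the surplus.** We show that $\kappa_j\ge\gamma/(m-1)$. By (13), it is enough to prove $(d-1)\kappa_j\ge(d+1)/(m-1)$. Put $r=t_{j+1}/\theta$, so that $(d-1)c\,t_{j+1}=(1-\theta)r$.

For $j=0$, we have $r\ge2(d+1)$, and so
$$(d-1)\kappa_0\ge\Big(1-\frac2m\Big)(d+1)\ge\frac{d+1}{m-1}.$$

For $j\ge1$, we have $t_{j+1}/\tau_j\ge1-4/m$ and $1-1/r\ge\delta$. Hence
$$
\begin{aligned}
(d-1)\kappa_j&\ge(1-\theta)r+\Big(1-\frac4m\Big)\Big(d-1+\frac1r\Big)-(d+1)\\
&\ge r\Big[\Big(1-\frac1r\Big)^2-\theta\Big]-\frac{4d}m\\
&\ge\delta^2-\frac{1+4d}m=\frac{3d+6}m\ge\frac{d+1}{m-1}.
\end{aligned}
$$

**Step 4: summation.** The messages are independent, so $\sum_kI(Z_J;W_k)\le I(Z_J;W)$. In other words, $K\sum_j\Delta w\le\sum_j\Delta v$. This rearranges to
$$\frac Km\sum_j\Delta w\le\frac1{m-1}\sum_jD_j .$$
Summing (14) over $j$ and using Step 3 gives
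$$\Lambda(\emptyset)=\Pi_0\ge-\frac{J\zeta d}\theta\ge-\frac{m^4}K\cdot\frac{d\ln(2d+2)}{d-1}.$$

Finally, since $\delta\le\frac12$ and $3/m\le3\delta^2/14$,
$$\ln\frac T\theta\le\frac3m-\ln(1-\delta)\le\frac32\delta\le4\sqrt{\frac{d+1}m}.$$
Substituting the last two bounds into (6) proves the theorem. ∎

## References

[1] T. Guo, R. Zhou, and C. Tian, "New results on the storage-retrieval tradeoff in private information retrieval systems," arXiv:2008.00960, 2020.

[2] B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan, "Private information retrieval," in *Proc. FOCS*, 1995.

[3] H. Sun and S. A. Jafar, "The capacity of private information retrieval," *IEEE Trans. Inf. Theory*, vol. 63, no. 7, 2017.

[4] K. Banawan and S. Ulukus, "The capacity of private information retrieval from coded databases," *IEEE Trans. Inf. Theory*, vol. 64, no. 3, 2018.

[5] M. A. Attia, D. Kumar, and R. Tandon, "The capacity of private information retrieval from uncoded storage constrained databases," arXiv:1805.04104, 2018.

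[6] K. Banawan, B. Arasli, and S. Ulukus, "Improved storage for efficient private information retrieval," arXiv:1908.11366, 2019.

[7] H. Sun and C. Tian, "Breaking the MDS-PIR capacity barrier via joint storage coding," arXiv:1908.07091, 2019.

[8] J. Xu, L. Shi, P. Lan, and W. Fang, "Private information retrieval from joint systematic MDS-coded with non-colluding servers: Bounds and constructions," arXiv:2606.22802, 2026.

[9] C. Tian, "On the storage cost of private information retrieval," arXiv:1910.11973, 2019.

[10] C. Tian, H. Sun, and J. Chen, "A Shannon-theoretic approach to the storage-retrieval tradeoff in PIR systems," arXiv:2301.02155, 2023.

[11] S. A. Kruglyak, V. I. Rabanovich, and Yu. S. Samoilenko, "On sums of projections," *Funct. Anal. Appl.*, vol. 36, no. 3, pp. 182–195, 2002.

[12] R. Ahlswede and P. Gács, "Spreading of sets in product spaces and hypercontraction of the Markov operator," *Ann. Probab.*, vol. 4, no. 6, 1976.

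[13] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, vol. 44, no. 4, 1998.

[14] A. D. King, "Moduli of representations of finite dimensional algebras," *Quart. J. Math.*, vol. 45, no. 4, 1994.
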